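\documentclass[prb,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact scaling of spatial correlations in the aging of a three-dimensional defect glass}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve for the four-point correlations of a three-dimensional glass model with local dynamics and detailed balance, in which relaxation is carried by two species of recombining defects. We prove that, after a deep quench, the susceptibility $\chi_4(t,t_w)$ and the length $\xi_4(t,t_w)$ become $t_w^{3/2}$ and $t_w^{1/2}$ times explicit functions of the global correlation $C(t,t_w)$, so that $\chi_4\propto\xi_4^3$ at fixed $C$. We also determine how this product form ends: $\chi_4$ overshoots its equilibrium value by a factor that diverges at low temperature, and then \emph{decreases} with age at fixed $C$ while $\xi_4$ keeps growing.
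\end{abstract}

\maketitle

A liquid cooled quickly through its glass transition does not settle into equilibrium. It \emph{ages}: its relaxation between a waiting time $t_w$ and a later time $t$ slows down as $t_w$ increases. The relaxation is also uneven in space. The strength of these \emph{dynamical heterogeneities} is measured by the four-point susceptibility $\chi_4(t,t_w)$, and their size by the correlation length $\xi_4(t,t_w)$.

In simulations of an aging Lennard-Jones mixture, Parsaeian and Castillo~\cite{PC} found that each of these quantities is close to a power of $t_w$ multiplied by a function of the global correlation $C(t,t_w)$. They also found $\chi_4\sim\xi_4^{2.89}$ at fixed $C$, although $\chi_4$ falls almost to zero with $C$ and $\xi_4$ does not. Their analysis was motivated by the proposal that different regions of a glass age according to different clocks~\cite{clocks}. The collapse of $\chi_4$ has since been seen in silica~\cite{silica}, and growth with age in further simulations~\cite{NK} and in glycerol~\cite{Brun}. Analytical support is more limited. Aging mode-coupling equations have been solved numerically~\cite{NR}, and exact four-point functions are known for coarsening in the Ising chain and in the large-$n$ vector model~\cite{coarsening}. For diffusing defects there are equilibrium calculations, in which the peak of $\chi_4$ is of the order of the inverse defect density~\cite{Toninelli,spinice}. We know of no published proof of the product form with $\chi_4\propto\xi_4^3$ in a three-dimensional glass model.

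In this Letter we give such a proof, obtain the scaling functions, and follow them through the regime where the product form fails. We use the reaction $A+B\rightleftharpoons\emptyset$, an idealization of vacancies and interstitials whose annihilation kinetics also governs some constrained glass models~\cite{Davison}. At zero temperature the two species are known to segregate, with a density given by the modulus of a Gaussian field~\cite{segregation}. Bramson and Lebowitz proved this for instantaneous annihilation~\cite{BL}. Those results concern the defect density. What we add is the four-point function of the structural overlap, including the control of its tails that $\chi_4$ and $\xi_4$ require, at both zero and low positive temperature. We first state and discuss the results, and then prove them.

Each site of $\mathbb Z^3$ holds any number of $A$ and $B$ defects, each of energy $J$. A defect jumps at rate one to a randomly chosen neighbor. Every $AB$ pair on a common site annihilates at rate $\lambda>0$, and a pair is created on every site at rate $\lambda\epsilon^2$, where $\epsilon=e^{-J/T}$. Let $\mu_{\alpha,\beta}$ denote the state with independent Poisson occupations of means $\alpha$ and $\beta$. Detailed balance holds for $\mu_{\alpha,\beta}$ whenever $\alpha\beta=\epsilon^2$. At time zero the system is quenched to $T$ from the equilibrium state $\mu_{\rho_0,\rho_0}$ at a higher temperature.

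A defect rearranges the structure at every site it occupies. The local overlap $w_x$ is therefore one if no defect is on $x$ at any time in $[t_w,t]$, and zero otherwise. We define $C=\langle w_0\rangle$ and
\begin{gather}
g_4(r)=\langle w_0w_r\rangle-C^2,\quad S_4(q)=\sum_r e^{iq\cdot r}g_4(r),\nonumber\\
\chi_4=S_4(0),\qquad \xi_4^2=\frac{1}{6\chi_4}\sum_r|r|^2g_4(r).
\end{gather}
With $\tau=t-t_w$, the natural scales and scaling variables are
\begin{gather}
L=(2t_w/3)^{1/2},\qquad \sigma^2=2\rho_0(2\pi L^2)^{-3/2},\nonumber\\
s=\kappa\sigma\tau,\qquad \theta=2\epsilon/\sigma ,
\end{gather}
where $\kappa\approx0.66$ is the probability that the walk never returns to its starting point. We fix $\lambda$ and $\rho_0$, and let $t_w\to\infty$ with $s$ tending to a limit in $(0,\infty)$ and $\theta$ to a limit in $[0,\infty)$. Thus $\tau\propto t_w^{3/4}$. The case $\theta=0$ covers all ages $1\ll t_w\ll e^{4J/3T}$, including $T=0$.

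Let $Z$ be a standard Gaussian variable and $\mathrm{He}_n$ the monic Hermite polynomials, and set
\begin{equation}
f(z)=e^{-s\sqrt{z^2+\theta^2}},\qquad
c_n=\frac{\langle f(Z)\mathrm{He}_{2n}(Z)\rangle}{\sqrt{(2n)!}} .
\end{equation}
Our main result is that, in the above limit, $C\to c_0$ and
\begin{align}
\frac{S_4(k/L)}{L^3}&\to\pi^{3/2}\sum_{n\ge1}\frac{c_n^2}{n^{3/2}}\,e^{-|k|^2/4n},\label{S4}\\
\frac{\xi_4^2}{L^2}&\to\frac14\,\frac{\sum_{n\ge1}c_n^2\,n^{-5/2}}{\sum_{n\ge1}c_n^2\,n^{-3/2}} .\label{xi}
\end{align}
The first limit is uniform for bounded $k$, including $k=0$. Moreover, let $C_x$ be the average of $w$ over a cube centered at $x$, with side much larger than $\sqrt\tau$ and much smaller than $L$. Then, in mean square,
\begin{equation}
C_x-\exp\!\Big[-\kappa\,(t-t_w)\sqrt{\phi_x^2+4\epsilon^2}\Big]\to0 .\label{clock}
\end{equation}
Here $\phi_x$ is the initial charge (the number of $A$'s minus the number of $B$'s) smoothed by diffusion over the time $t_w$. It is asymptotically Gaussian with variance $\sigma^2$. Each region thus relaxes exponentially on its own random clock, and for $\theta=0$ the distribution of $C_x$ depends only on $C$, as proposed in Ref.~\cite{clocks}.

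We begin with the susceptibility at $\theta=0$. Writing $e^{-s|z|}$ as a Fourier integral gives
\begin{equation}
c_n=\frac{(-1)^nI_n}{\sqrt{(2n)!}},\qquad
I_n=\frac{s}{\pi}\int_{-\infty}^{\infty}\frac{k^{2n}e^{-k^2/2}}{s^2+k^2}\,dk .\label{In}
\end{equation}
The relaxation function is $C=I_0=e^{s^2/2}\,\mathrm{erfc}(s/\sqrt2)$, which decreases strictly from one to zero. Since $C(t,t_w)$ is monotone in $t$, fixing $C$ fixes the limit of $s$. Equations~(\ref{S4}) and (\ref{xi}) then become
\begin{equation}
\chi_4\simeq(2t_w/3)^{3/2}X(C),\quad \xi_4\simeq(2t_w/3)^{1/2}Y(C).\label{product}
\end{equation}
The functions $X$ and $Y$ depend on neither $\lambda$ nor $\rho_0$. This is the product form of Ref.~\cite{PC}. That work extracted $\xi_4$ from the half width of $S_4$. The same form holds for this length, since the right side of Eq.~(\ref{S4}) decreases strictly to zero with $|k|$.

To find the ends of the curves, let $b_n=4^{-n}\binom{2n}{n}$. Monotone convergence in Eq.~(\ref{In}) gives $c_n^2\simeq(1-C)^2b_n/(2n-1)^2$ as $s\to0$ and $c_n^2\simeq C^2b_n$ as $s\to\infty$, and justifies taking these limits inside the sums. Evaluating the sums, we obtain
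\begin{equation}
\begin{aligned}
X&\simeq2.9\,(1-C)^2, & Y&\to0.495 &&(C\to1),\\
X&\simeq4.7\,C^2, & Y&\to0.423 &&(C\to0).
\end{aligned}
\end{equation}

The length stays between these two values. Indeed, $I_{n+1}/I_n$ is the mean of $k^2$ under the integrand of $I_n$. Raising $s$ multiplies that integrand by an increasing function of $k^2$, so the ratio increases. The weights $c_n^2n^{-3/2}$ are therefore multiplied by an increasing function of $n$, and $4Y^2$, the weighted mean of $1/n$, decreases.

It follows that $\chi_4\propto\xi_4^3$ at fixed $C$, but that the ratio $X/Y^3$ vanishes quadratically at both ends of the relaxation. At fixed $t_w$, the rise and fall of $\chi_4$ is almost entirely a change of amplitude.

For $\theta>0$ the correlation volume does not control $\chi_4$ even at fixed $C$. Eliminating $L$ in favor of $\theta\propto\epsilon\,t_w^{3/4}$, we have
\begin{equation}
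\chi_4\simeq\frac{\rho_0}{\epsilon^2}F(C,\theta),\qquad
F=\frac{\theta^2}{2^{5/2}}\sum_{n\ge1}\frac{c_n^2}{n^{3/2}} .
\end{equation}
The function $F$ is positive and continuous, and vanishes as $\theta^2$ for small $\theta$. Now let $\theta\to\infty$ at fixed $C$, after the low temperature limit. Since $C\le e^{-s\theta}$, the product $s\theta$ stays bounded. Hence $f(Z)=e^{-s\theta}[1-sZ^2/2\theta]+o(\theta^{-2})$ in mean square, and $s\theta\to\ln(1/C)$. Only $c_1$ contributes at leading order, and
\begin{equation}
F\simeq\frac{(C\ln C)^2}{2^{7/2}\,\theta^2},\qquad \xi_4\simeq L/2 .
\end{equation}
So $\chi_4$ reaches a maximum of order $e^{2J/T}$ at an age of order $e^{4J/3T}$. It then \emph{falls} as $t_w^{-3/2}$, with a different dependence on $C$, while $\xi_4$ continues to grow as $t_w^{1/2}$. We show below that the equilibrium susceptibility at the same $T$ and $C$ is at most of order $e^{J/T}$, so the overshoot is exponentially large.

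We now turn to the proof, which has five steps. The letter $c$ denotes positive constants independent of the times. Let $p_u(y)$ be the transition probability of the walk, $P_u$ convolution with $p_u$, and $h(y)$ the probability that a walk started at $y$ visits the origin within time $\tau$. We use the local central limit theorem for $p_u$~\cite{walks}, together with
\begin{gather}
R\equiv\sum_yh(y)\simeq\kappa\tau,\qquad \sum_y|y|h(y)=O(\tau^{3/2}),\nonumber\\
\sum_yh(y)^2=o(\tau).\label{h}
\end{gather}
By symmetry $R$ is the mean number of distinct sites visited, whose asymptotics is classical~\cite{walks}. The second estimate holds because the walk makes $O(\tau)$ jumps and stays within $O(\sqrt\tau)$ of its start, both in mean square. The third holds because, by transience, $h(y)\to0$ as $|y|\to\infty$ uniformly in $\tau$.

\emph{First}, we couple two copies of the system, following the tracer idea used for annihilating walks~\cite{CRS}. A defect is either \emph{shared}, meaning that it has a twin on the same site in the other copy, or it carries a \emph{label}. Twins jump together, and a shared $AB$ pair annihilates in both copies at once. A label is positive on an $A$ in copy 1 or a $B$ in copy 2, and negative otherwise. When a labeled defect annihilates a shared one, the surviving twin inherits the label. This changes neither the position nor the sign of the label, so every label performs a simple random walk until it disappears. Furthermore, $w_x$ can differ between the copies only if a label visits $x$ during $[t_w,t]$.

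This also constructs the infinite system. If defects are born only inside a large box, the expected number of omitted defects whose labels would reach a given site by time $t$ vanishes as the box grows.

Let $\Psi_x$ be the probability that $w_x=1$ given the configuration at $t_w$. If pairs are created simultaneously in both copies, and there are $n(y)$ labels on site $y$ at $t_w$, then
\begin{equation}
|\Psi_0-\Psi_0'|\le\sum_yn(y)h(y).\label{Lip}
\end{equation}
We may add one rule, which affects neither copy separately: two labeled defects of the same species, on the same site but in different copies, become twins at rate $\lambda$. Then \emph{every} pair of opposite labels on a site disappears at rate $\lambda$. They annihilate if they belong to the same copy, and become twins otherwise. With this rule, \emph{the labels evolve exactly as the model at zero temperature}, whatever the value of $T$.

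\emph{Second}, we bound the tail of $g_4$ by an Efron--Stein argument. Let $\omega_z$ contain the birth times and full trajectories of the defects born on site $z$ up to time $t$, including those present initially. Name each defect by its birth site and a serial number. For each $A$ born on $z$, let $\omega_z$ also contain an independent Poisson clock of rate $\lambda$ for every possible name of a $B$. A ring annihilates the pair if both are alive and on the same site. The $\omega_z$ are independent and identically distributed, and they determine all $w_x$.

Order the sites lexicographically, and let $\Delta w_x$ be the change in the conditional mean of $w_x$ when $\omega_0$ is revealed after all earlier $\omega_z$. Orthogonality of martingale differences and translation invariance give
\begin{equation}
g_4(r)=\sum_x\langle\Delta w_x\,\Delta w_{x+r}\rangle .
\end{equation}
Put $W(x)=(1+|x|/L)^3$, so that $W(r)\le W(x)W(x+r)$. The difference $\Delta w_x$ is a conditional mean of the change in $w_x$ caused by resampling $\omega_0$. Resampling amounts to deleting the defects born at the origin and inserting new ones. If $w^-_x$ is the overlap after the deletion, Jensen's and the triangle inequalities give
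\begin{equation}
\sum_rW(r)|g_4(r)|\le4\Big\langle\Big(\sum_xW(x)|w_x-w_x^-|\Big)^2\Big\rangle .
\end{equation}
The deletion is an instance of our coupling, without the added rule, and it produces one label for each of the $N$ defects born at the origin. A label visits at most one more site during $[t_w,t]$ than it makes jumps. Its maximal displacement, divided by $L$, has bounded moments. By the Cauchy--Schwarz inequality, its contribution to the inner sum has root mean square $O(\tau)$. Conditioning on the births and using Minkowski's inequality, we obtain
\begin{equation}
\sum_r(1+|r|/L)^3|g_4(r)|\le c\langle N^2\rangle\tau^2=O(L^3).\label{tail}
\end{equation}
Here $\langle N^2\rangle=O(1)$ because $\epsilon^2t\to0$.

The same argument applies in the equilibrium state $\mu_{\epsilon,\epsilon}$, with $t_w=0$ and $W=1$. There a fixed $C$ corresponds to $\tau=O(1/\epsilon)$, by Eq.~(\ref{stat}) below. Then $\langle N^2\rangle=O(\epsilon)$, and $\chi_4=O(1/\epsilon)$ as claimed.

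\emph{Third}, we prove the version of segregation~\cite{BL} that we need for the labels. Consider the zero temperature model started from $\mu_{\rho_+,\rho_-}$, with $\rho_\pm$ bounded and $\rho_+-\rho_-=O(\sigma)$. Let $n_u(y)$ and $\eta_u(y)$ be the number and the charge on site $y$ at time $u$. The density $\rho(u)=\langle n_u(0)\rangle$ is nonincreasing. Write $\eta(\psi)=\sum_y\eta(y)\psi(y)$ and $\varphi_u=\eta_0(p_u)$. We claim that
\begin{equation}
\big\langle\,\big|\,n_{t_w}(h)-R\,|\varphi_{t_w}|\,\big|\,\big\rangle\to0 .\label{seg}
\end{equation}

Reactions conserve charge. For any probability vector $\psi$, therefore, $\eta_v(\psi)=\eta_0(P_v\psi)+M$, where $M$ is the martingale generated by the jumps. Its variance is $\int_0^v\rho(u)\,\mathcal E(v-u)\,du$, with $\mathcal E(u)=-\frac{d}{du}\|P_u\psi\|^2$ and $\|\psi\|^2=\sum_y\psi(y)^2$. The integral of $\mathcal E$ is at most $\|\psi\|^2$. Parseval's identity and $|\hat\psi|\le1$ give $\mathcal E(u)\le cu^{-5/2}$. Hence
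\begin{equation}
\langle M^2\rangle\le\rho(v/2)\|\psi\|^2+cv^{-5/2}\int_0^{v/2}\rho(u)\,du .\label{mart}
\end{equation}
Suppose that $u\to\infty$, $v/u\to1$ and $\sum_y|y|\psi(y)=o(\sqrt u)$. Parseval's identity and dominated convergence, with wavevectors rescaled by $\sqrt u$, then give
\begin{align}
\langle[\eta_0(P_v\psi)-\varphi_u]^2\rangle&=(\rho_++\rho_-)\|P_v\psi-p_u\|^2\nonumber\\
&=o(u^{-3/2}).\label{smooth}
\end{align}

Next take a cube of large side $\ell$, and let $\psi_\ell$ be uniform on it. At time $v$, match as many opposite defects in the cube as possible. This forms $\ell^3[n_v(\psi_\ell)-|\eta_v(\psi_\ell)|]/2$ pairs. During the next $\ell^2$ units of time, the free trajectories of a pair coincide for a mean time of at least $c/\ell$. Given that their clock rings once while they coincide, the mean number of such rings is at most $1+\lambda\int_0^\infty p_{2u}(0)\,du<\infty$. Such a ring thus occurs with probability at least $c/\ell$, and in that case at least one member of the pair has died.

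By translation invariance, the mean number of deaths among the defects that started in the cube is $\ell^3[\rho(v)-\rho(v+\ell^2)]$. It follows that
\begin{equation}
\rho(v)\le\langle|\eta_v(\psi_\ell)|\rangle+c\,\ell\,[\rho(v)-\rho(v+\ell^2)] .\label{kill}
\end{equation}

For large $u\le t_w$, choose $\ell=\lceil u^{7/24}\rceil$ and divide $[u-u^{15/16},u]$ into intervals of length $\ell^2$. On one of them, $[v,v+\ell^2]$, the density drops by at most $c\ell^2u^{-15/16}\rho(u/2)$. Let $K=\sup_{u\le t_w}(1+u)^{3/4}\rho(u)$. Equation~(\ref{mart}) gives $\langle M^2\rangle\le cKu^{-13/8}$ for $\psi_\ell$. Combining this with Eqs.~(\ref{smooth}) and (\ref{kill}), and using $\rho(u)\le\rho(v)$, we find
\begin{equation}
u^{3/4}\rho(u)\le u^{3/4}\langle|\varphi_u|\rangle+o(1)+c(1+K)u^{-1/16}.\label{boot}
\end{equation}
The first term on the right is bounded, because $\varphi_u$ has mean $O(\sigma)$ and variance $O(u^{-3/2})$. Beyond a fixed value of $u$, then, $(1+u)^{3/4}\rho(u)\le c+K/2$. Below that value the same quantity is bounded by a constant. So $K=O(1)$, and Eq.~(\ref{boot}) yields $\rho(t_w)\le\langle|\varphi_{t_w}|\rangle+o(\sigma)$.

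Finally take $\psi=h/R$, for which $\|\psi\|^2=o(\sigma)$ by Eq.~(\ref{h}). Equations~(\ref{mart}) and (\ref{smooth}) give $\langle|\eta_{t_w}(\psi)-\varphi_{t_w}|\rangle=o(\sigma)$. The difference $n_{t_w}(\psi)-|\eta_{t_w}(\psi)|$ is nonnegative, and we have just shown that its mean is $o(\sigma)$. Multiplying by $R=O(1/\sigma)$ proves Eq.~(\ref{seg}).

\emph{Fourth}, we consider a stationary state $\mu_{\alpha,\beta}$ with $\alpha\beta=\epsilon^2$ and total density $\nu=\alpha+\beta=O(1/\tau)$, and show that
\begin{equation}
\langle|\Psi_0-e^{-\kappa\nu\tau}|\rangle\to0 .\label{stat}
\end{equation}
The Poincar\'e inequality for Poisson variables~\cite{LP} bounds a variance by the intensity times the summed mean squared effect of adding one point. With Eq.~(\ref{Lip}), it gives $\operatorname{Var}\Psi_0\le\nu\sum_yh(y)^2\to0$. The same bound holds for any shorter time window.

To find the mean, split the window into a fixed number $m$ of equal parts. By the Markov property, stationarity and the variance bound, $\langle\Psi_0\rangle=\pi_m^m+o(1)$, where $\pi_m$ is the probability that the origin stays empty during one part. Without reactions this probability would be $e^{-\nu R_m}$, with $R_m\simeq\kappa\tau/m$.

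Reactions change the outcome only if the origin is visited by a newly created defect, or by the continued trajectory of an annihilated one. Each kind appears at rate $2\lambda\epsilon^2$ per site, and then visits at most $1+\tau/m$ sites on average. Since $\epsilon\le\nu/2$,
\begin{equation}
|\pi_m-e^{-\nu R_m}|\le4\lambda\epsilon^2\frac{\tau}{m}\Big(1+\frac{\tau}{m}\Big)=O(m^{-2}).
\end{equation}
Thus $\langle\Psi_0\rangle=e^{-\kappa\nu\tau}+O(1/m)+o(1)$, and letting $m\to\infty$ proves Eq.~(\ref{stat}).

\emph{Fifth}, we compare the aging system with a family of stationary ones, as in the theory of hydrodynamic limits~\cite{Rez}. Fix a real number $z$, and choose $\alpha-\beta=z\sigma$ and $\alpha\beta=\epsilon^2$, so that $\nu=\sigma\sqrt{z^2+\theta^2}$. Copy 1 is the quenched system. Copy 2 starts independently from $\mu_{\alpha,\beta}$, and initially every defect is labeled.

With the added rule, the labels satisfy the hypotheses of the third step, with $\rho_+=\rho_0+\beta$ and $\rho_-=\rho_0+\alpha$. The smoothed charge of copy 2 has mean $z\sigma$ and variance $\nu p_{2t_w}(0)=o(\sigma^2)$. Hence $\varphi_{t_w}=\phi_0-z\sigma+o(\sigma)$. Equations~(\ref{Lip}), (\ref{seg}) and (\ref{stat}) now give
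\begin{equation}
|\Psi_0-f(z)|\le s\,|\phi_0/\sigma-z|+o(1),
\end{equation}
where the last term vanishes in probability.

Apply this to a finite grid of values of $z$, with spacing $\delta$, that covers $[-1/\delta,1/\delta]$. The function $f$ has Lipschitz constant $s$, and $\phi_0/\sigma$ has bounded variance. Using the grid point nearest to $\phi_0/\sigma$ and letting $\delta\to0$, we obtain
\begin{equation}
\langle|\Psi_x-f(\phi_x/\sigma)|\rangle\to0 .\label{local}
\end{equation}
The coupling also shows that the defect density of copy 1 at $t_w$ is $O(\sigma)$, since every defect is either labeled or shared.

To treat two sites, choose $\sqrt\tau\ll\ell_*\ll L$. Recompute $w_x$ using only the defects that lie within $\ell_*$ of $x$ at time $t_w$, or are created there later. The omitted defects act as labels. By Eq.~(\ref{h}), the value of $w_x$ changes with probability at most
\begin{equation}
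c(\sigma+\epsilon^2\tau)\sum_{|y|>\ell_*}h(y)=O(\sqrt\tau/\ell_*)\to0 .
\end{equation}
Given the history up to $t_w$, the recomputed overlaps at sites more than $2\ell_*$ apart are independent. For such sites, Eq.~(\ref{local}) shows that the conditional mean of $w_xw_y$ is $f(\phi_x/\sigma)f(\phi_y/\sigma)$, up to an error whose mean absolute value vanishes uniformly.

Take $\ell_*$ much smaller than the side of the cube that defines $C_x$. Then $\phi$ varies by $o(\sigma)$ over the cube, by Eq.~(\ref{smooth}), and all but a vanishing fraction of its pairs of sites are more than $2\ell_*$ apart. Expanding the square proves Eq.~(\ref{clock}).

The variables $\phi_x/\sigma$ are sums of independent initial charges with uniformly small coefficients, so they are jointly Gaussian in the limit. At separation $r$ with $r/L\to u$, their covariance is $2\rho_0p_{2t_w}(r)/\sigma^2\to e^{-|u|^2/2}$. Since $f$ is even, Mehler's expansion gives $C\to c_0$ and
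\begin{equation}
g_4(r)\to\sum_{n\ge1}c_n^2\,e^{-n|u|^2}\qquad(u\ne0).
\end{equation}
The bound $|g_4|\le1$ and Eq.~(\ref{tail}) allow this limit to be taken inside the sums that define $S_4$ and $\xi_4$. The resulting Gaussian integrals are Eqs.~(\ref{S4}) and (\ref{xi}), which completes the proof.

These results concern the defect model and prove nothing about the Lennard-Jones mixture. The exponents differ, and $Y$ decreases slightly during the relaxation, whereas the length in Ref.~\cite{PC} increases. One comparison is nevertheless possible. If all rates are slowed by a common prescribed function of age, Eq.~(\ref{product}) holds with time replaced by the integrated rate. Choosing this function so that $\xi_4\propto t_w^b$ at fixed $C$ forces $\chi_4\propto t_w^{3b}$ and a relaxation time proportional to $t_w^{1-b/2}$. The measured $b=0.126$ would give exponents $0.38$ and $0.94$, compared with the reported $0.353$ and $0.9$~\cite{PC}.

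In summary, we have proved that $\chi_4$ and $\xi_4$ factor into a power of the age and a function of $C$ in a three-dimensional glass model with detailed balance, and we have computed both functions. The correlated regions are compact, and each relaxes on a clock set by a conserved charge inherited from the quench. Once thermal defects become as numerous as the inherited ones, the product form fails, and $\chi_4$ turns over and decreases even though the correlation volume continues to grow.

\end{document}
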